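\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Mrg}{\mathsf{Mrg}}
\newcommand{\Buf}{\mathsf{Buf}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Back}{\mathsf{Back}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Base}{\mathsf{B}}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}
\newcommand{\Grp}[1]{\ensuremath{(\mathsf{Grp}_{#1})}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}
\title{Axiomatising Reo Connectors: Finite Simple Groups Are Necessary and Sufficient}
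\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Axiomatising Reo Connectors}
\institute{}
\maketitle

\begin{abstract}
\emph{Reo connectors} are synchronous networks of mergers and one-place buffers.
Their axiomatisation is the problem that motivated the study of synchronous Kleene algebra by Wagemaker et al.
We show that no finite set of equations is complete for connectors, for any equivalence between bisimilarity and language equivalence, whichever finite-state primitives are added.
We then give complete equational axiomatisations of bisimilarity, weak bisimilarity, trace equivalence and language equivalence.
Each consists of finitely many equations, together with one equation for each member of a class of finite groups.
A class yields completeness if and only if every finite simple group divides one of its members.
\end{abstract}

\section{Introduction}

\emph{Reo}~\cite{arbab} is a language for coordinating concurrent components.
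Its programs, called \emph{connectors}, are networks of primitives joined at ports, some of which are hidden.
A connector runs in steps, and in each step a set of ports fires simultaneously.
Different networks often implement the same protocol, and one would like to pass between them by algebraic laws, each replacing one subnetwork by another.
Bruni, Lanese and Montanari~\cite{blm} found complete laws for connectors without state.
Clarke~\cite{clarke} took their result as a starting point, and described a finite complete set of equations as the ideal for component connectors.

In~\cite{wbkrs}, Wagemaker, Bonsangue, Kapp\'e, Rot and Silva show that Prisacariu's \emph{synchronous Kleene algebra} (SKA)~\cite{prisacariu} is incomplete, and repair it with Salomaa's unique fixpoint rule~\cite{salomaa}.
They name an axiomatisation of Reo as their reason for studying SKA, and leave it for future work.
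Their theorem does not reach connectors: it concerns regular expressions, has no hiding, and depends on a conditional rule.
Complete calculi for related stateful networks~\cite{carette,gks} also rely on a rule, or a family of equations, that ranges over arbitrary automata.

We determine which equations connectors with buffers need.
Our first result is negative: no finite set of sound equations is complete (Theorem~\ref{thm:incomplete}).
The obstruction is a standard connector, the sequencer with $p$ outputs.
Merging its outputs gives a port that is always ready to fire, but a given finite set of equations proves this for only finitely many primes $p$.

Our second and main result is a complete axiomatisation by equations alone (Theorem~\ref{thm:main}).
It has a finite base and, for each finite group $G$, an equation saying that a hidden circuit which multiplies its inputs in $G$ never blocks them.
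These axioms are complete for bisimilarity.
One more equation gives trace equivalence, two others give weak bisimilarity, and all three give equivalence in the language model of SKA.
In each case, a class of groups suffices exactly when every finite simple group divides one of its members.
This is a counterpart for connectors of the theorem of Conway and Krob on regular expressions~\cite{conway,krob}.
To our knowledge, it is the first complete equational axiomatisation of Reo connectors with buffers.

Section~\ref{sec:prelim} collects background and Section~\ref{sec:connectors} defines connectors.
Section~\ref{sec:incomplete} builds the countermodels.
The axioms appear in Section~\ref{sec:axioms}.
In Section~\ref{sec:fundamental} we use them to rewrite a connector into a description of its automaton, and in Section~\ref{sec:complete} we derive completeness.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and open questions.
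Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Automata}
An \emph{automaton} over a finite alphabet $\Lambda$ is a triple $\cA=(Q,q_0,\to)$, with $Q$ finite, $q_0\in Q$ and ${\to}\subseteq Q\times\Lambda\times Q$.
Its \emph{traces} are the label sequences of finite paths from $q_0$.
It is \emph{deterministic} (\emph{total}) if each state has at most (at least) one transition for each letter.
Two automata are \emph{bisimilar} if a bisimulation relates their initial states, and \emph{trace equivalent} if they have the same traces.
For deterministic automata these notions agree.

The automaton $\det(\cA)$ has states $\pow(Q)$ and initial state $\{q_0\}$.
It has a transition $S\step{a}S'$ when $S'$ is the set of $a$-successors of members of $S$ and is non-empty.
It is deterministic and trace equivalent to $\cA$.

\paragraph{Port automata}
A \emph{port automaton} over a finite set $X$ is an automaton over $\pow(X)$ with an \emph{idle} loop $q\step{\emptyset}q$ at every state.
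Its \emph{saturation} $\sat(\cA)$ has $q\step{N}q'$ whenever $\cA$ has a path from $q$ to $q'$ labelled by a word in $\emptyset^*N\emptyset^*$.
Port automata are \emph{weakly bisimilar} if their saturations are bisimilar.

The \emph{language} $L(\cA)$ consists of the traces of $\cA$ with all letters $\emptyset$ erased.
It is a synchronous language in the sense of~\cite{prisacariu,wbkrs}.
The traces of $\sat(\cA)$ are the words whose erasure lies in $L(\cA)$.
Hence two port automata are \emph{language equivalent} exactly when their saturations are trace equivalent.
Of our four equivalences, bisimilarity is the finest and language equivalence the coarsest.

\paragraph{Groups and monoids}
A group \emph{divides} another if it is a quotient of one of its subgroups.
Let $H$ be a finite simple group.
A finite monoid is \emph{$H$-free} if $H$ divides none of its subgroups, where a subgroup is any subsemigroup that is a group.
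A total deterministic automaton is $H$-free if its transition monoid is.
We use two standard facts~\cite{eilenberg}.
First, if $H$ divides a finite group $G$ with a normal subgroup $K$, then $H$ divides $K$ or $G/K$; so $H$-free monoids are closed under finite products.
Second, $H$ is not a quotient of a submonoid of an $H$-free monoid.

\paragraph{Cascades}
The \emph{flip-flop} has states $0$ (initial) and $1$, and three letters that set, reset or keep the state.
The \emph{Cayley automaton} of a finite group $G$ has states and letters $G$, initial state $1$, and transitions $h\step{g}hg$.
A \emph{cascade} runs automata $\cD_1,\dots,\cD_m$ in lock-step.
At each step the letter read by $\cD_i$ is a function of the input letter and of the states of $\cD_1,\dots,\cD_{i-1}$ before the step.

\begin{theorem}[Krohn--Rhodes~\cite{kr,eilenberg}]\label{thm:kr}
For every total deterministic automaton $\cD$ there are a cascade of flip-flops and Cayley automata of finite simple groups, and a map $\pi$, such that after every input word $\pi$ sends the state of the cascade to the state of $\cD$.
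\end{theorem}

\section{Connectors}\label{sec:connectors}

Fix an infinite supply of \emph{ports}. \emph{Connectors} are generated by
\[
A,B ::= \top \mid [x=y] \mid \Mrg(x,y,z)\mid \Buf(x,y)\mid A\wedge B\mid \exists x.A .
\]
The primitives $[x=y]$, $\Mrg$ and $\Buf$ are Reo's synchronous channel, merger and one-place buffer.
Conjunction joins connectors at their common ports, and $\exists x$ hides and binds $x$.
Replicators and synchronous drains arise by sharing ports.
We abstract from the data carried by ports (see Remark~\ref{rem:data}).

\begin{definition}
Let $X$ be a finite set containing the free ports of $A$.
For $N\subseteq X$, write $N_x=1$ if $x\in N$ and $N_x=0$ otherwise.
The port automaton of $A$ over $X$ is defined as follows.
\begin{itemize}
\item $\top$, $[x=y]$ and $\Mrg(x,y,z)$ have one state. They allow, respectively, every $N$, those with $N_x=N_y$, and those with $N_x+N_y=N_z$.
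\item $\Buf(x,y)$ has states $0$ (initial) and $1$, and $b\step{N}b+N_x-N_y$ whenever $N_y\le b$ and $N_x\le 1-b$.
\item $A\wedge B$ is the product in which both factors read the same label.
\item For $\exists x.A$, with $x\notin X$, take the automaton of $A$ over $X\cup\{x\}$ and delete $x$ from its labels.
\end{itemize}
\end{definition}

We compare connectors through their automata.

\begin{definition}
The \emph{structural laws} are renaming of bound ports, the commutative monoid laws for $\wedge$ and $\top$, and the following, with $x$ and $y$ distinct and $x$ not free in $B$:
\begin{gather*}
\exists x.\exists y.A=\exists y.\exists x.A\qquad (\exists x.A)\wedge B=\exists x.(A\wedge B)\qquad \exists x.\top=\top\\
[x=x]=\top\qquad [x=y]=[y=x]\qquad \exists x.[x=y]=\top\\
[x=y]\wedge A=[x=y]\wedge A\{y/x\}.
\end{gather*}
For a set $E$ of equations between connectors, $\equiv_E$ is the least congruence containing the structural laws and all renamings of members of $E$.
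\end{definition}

The structural laws only identify different notations for the same network.
A proof of $A\equiv_E B$ is thus a sequence of replacements of subnetworks.

\begin{lemma}\label{lem:congruence}
The four equivalences do not depend on the choice of $X$.
They are congruences that contain the structural laws and are closed under renaming.
\end{lemma}
\begin{proof}
The two sides of a structural law have isomorphic automata.
Bisimilarity and trace equivalence are preserved by products, by deleting a port and by saturation.
They are preserved and reflected by adding an unconstrained port.
Because every state can idle, saturation commutes with products and with adding an unconstrained port.
Also $\sat(\exists x.\cA)=\sat(\exists x.\sat(\cA))$.
This gives the claims for the other two equivalences.
Finally, $A\{y/x\}$ is structurally equal to $\exists x.([x=y]\wedge A)$.\qed
\end{proof}

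\subsection{A Timed Model for Connectors}

Connectors are first-order formulas, and it is convenient to read them as such, following the timed semantics of Reo~\cite{ar}.
Let $\TT$ be the structure whose elements are the finite sets of positive rationals, thought of as firing instants.
In $\TT$, $\Mrg(x,y,z)$ says that $z$ is the disjoint union of $x$ and $y$.
The relation $\Buf(x,y)$ says that $x$ and $y$ are disjoint and alternate, beginning with $x$.

The \emph{string} of a valuation of $X$ lists, in increasing order of time, the non-empty sets of ports that fire together.
A valuation satisfies $A$ if and only if its string lies in the language of $A$.
This follows by induction on $A$: for $\wedge$ the languages intersect, and for $\exists$ the density of the rationals leaves room for hidden steps.
So language equivalence is equivalence in $\TT$.

Call a connector \emph{determinate} if each valuation of its free ports extends in at most one way to a valuation of all its ports that satisfies its primitives.

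\begin{lemma}\label{lem:determinate}
The reachable part of the automaton of a determinate connector is deterministic, and its $\emptyset$-transitions are idle loops.
Two language equivalent connectors are bisimilar if both are determinate, or if neither has a buffer.
\end{lemma}
\begin{proof}
Suppose that two different sets of ports, hidden ones included, can fire in a reachable state and have the same visible part.
Placing the $i$-th step at instant $i$ gives two extensions of one valuation, which is impossible.
This proves the first claim, since the idle step is always available.
The traces of such an automaton are the words whose erasure is in its language, so the language fixes it up to bisimilarity.
The same is true of one-state automata.\qed
\end{proof}

\section{Incompleteness of Finite Axiom Systems}\label{sec:incomplete}

For $n\ge2$, let $\Seq_n(x)$ be the connector with hidden ports $v_1,\dots,v_n$, a tree of mergers making $x$ their disjoint union, and the buffers
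\[
\Buf(v_1,v_2)\wedge\dots\wedge\Buf(v_{n-1},v_n)\wedge\Buf(v_1,v_n).
\]
The buffers force the $v_i$ to fire in cyclic order, starting with $v_1$, and the next one is always enabled.
So $\Seq_n(x)$ is determinate and accepts every $x$.
By Lemma~\ref{lem:determinate} it is bisimilar to $\top$.
We show that no finite set of sound equations proves this for all $n$.

\subsection*{Countermodels}

Fix a finite simple group $H$, and use its elements as an alphabet.
The elements of our model are families of firing patterns, indexed by words over $H$, that can be computed without the help of $H$.

\begin{definition}
The carrier of $\MM_H$ consists of the maps $\xi\colon H^*\to\TT$ of the form
\[
\xi(h_1\cdots h_r)=\bigcup_{i=1}^r\Bigl(i+\tau\bigl(\varphi(h_1\cdots h_{i-1}),\,h_i,\,\varphi(h_{i+1}\cdots h_r)\bigr)\Bigr).
\]
Here $\varphi\colon H^*\to M$ is a morphism to a finite $H$-free monoid, and $\tau$ maps $M\times H\times M$ to finite sets of rational \emph{offsets} in $(0,1)$.
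A primitive holds in $\MM_H$ if it holds in $\TT$ at every word.
\end{definition}

We call the interval $(i,i+1)$ the $i$-th \emph{block}.
Finitely many elements of $\MM_H$ can be given a common $\varphi$ by taking a product.
The appendix proves the following closure property.

\begin{lemma}\label{lem:closure}
Let $\bar\xi$ be a finite tuple in $\MM_H$, and $\cD$ an $H$-free total deterministic automaton.
For each $w$, run $\cD$ on the string of $\bar\xi(w)$, and select instants according to a fixed function of the current state and letter.
The selected instants form an element of $\MM_H$.
The same holds if $\cD$ reads from right to left.
\end{lemma}

\begin{lemma}\label{lem:transfer}
For every connector $A$ there is a number $n_A$ with the following property.
If $|H|>n_A$, then a tuple $\bar\xi$ satisfies $A$ in $\MM_H$ if and only if $\bar\xi(w)$ satisfies $A$ in $\TT$ for every $w$.
\end{lemma}
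\begin{proof}
For ``only if'', evaluate the hidden ports at $w$.
For ``if'', let $\cA$ be the automaton of $A$, with $m$ states.
The tuple $\bar\xi$ uses finitely many offsets.
Choose a rational $\delta>0$ such that $m\delta$ is smaller than all of them and than their positive differences.
Let $c(w)$ consist of the instants $t-j\delta$, for $t$ an instant of $\bar\xi(w)$ and $0\le j\le m$.
Then $c\in\MM_H$.

Along $c(w)$, the tuple $\bar\xi(w)$ spells a word in which each non-empty letter is preceded by $m$ copies of $\emptyset$.
The erasure of this word is in $L(\cA)$.
A path witnessing this can be chosen with fewer than $m$ consecutive $\emptyset$-steps and none at the end.
After padding with idle steps, we see that the word itself is a trace of $\cA$.

We now compute a path for it in two passes.
From left to right, the subset construction marks each instant with the set of states reachable just before it.
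From right to left, a second automaton picks a reachable last state and then successive predecessors in the marked sets.
For each transition it also picks a set of hidden ports whose firing realises it.
Both automata depend only on $A$.
Let $n_A$ bound the sizes of their transition monoids.
If $|H|>n_A$, both are $H$-free, and Lemma~\ref{lem:closure} puts the hidden ports in $\MM_H$.\qed
\end{proof}

\begin{lemma}\label{lem:nocount}
Let $\rho\colon H^*\to H$ be a surjective morphism.
There is no $\xi\in\MM_H$ such that, for all words $w$ and letters $h$, the set $\xi(wh)$ meets the last block exactly when $\rho(wh)=1$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ exists, with morphism $\varphi$, and let $\varphi(w)=\varphi(w')$.
For every non-empty word $u$, the sets $\xi(wu)$ and $\xi(w'u)$ have the same offsets in their last blocks.
So $\rho(wu)=1$ if and only if $\rho(w'u)=1$.
Choosing $u$ with $\rho(u)=\rho(w)^{-1}$ gives $\rho(w)=\rho(w')$.
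Thus $H$ is a quotient of the image of $\varphi$, which is impossible in an $H$-free monoid.\qed
\end{proof}

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Let $E$ be a finite set of equations that are sound for language equivalence.
Then $\Seq_p(x)\not\equiv_E\top$ for all sufficiently large primes $p$.
Hence no congruence between bisimilarity and language equivalence has a finite axiomatisation.
\end{theorem}
\begin{proof}
Let $H$ be cyclic of prime order $p$, with $p>n_A$ for each side $A$ of each equation in $E$.
By Lemma~\ref{lem:transfer}, $E$ holds in $\MM_H$.
The structural laws and the congruence rules hold in every first-order structure, so all consequences of $E$ hold in $\MM_H$.

Take $x(w)=\{i+\frac12:1\le i\le|w|\}$.
If $\Seq_p(x)$ held in $\MM_H$, then its port $v_p$ would fire in the last block of a non-empty word exactly when the length of that word is divisible by $p$.
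This contradicts Lemma~\ref{lem:nocount}, with $\rho$ the length modulo~$p$.\qed
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:transfer} uses only that primitives denote port automata.
The theorem therefore survives the addition of any further such primitives, each interpreted in $\TT$ by its language.
Since the proof exhibits a first-order model, it also survives if we reason with inclusions between connectors, or with all of first-order logic.
\end{remark}

\section{An Axiomatisation}\label{sec:axioms}

The axioms are easier to state with some abbreviations.
Every expression below stands for an ordinary connector, and the syntax is not extended.

\subsection{Terms}

We use five operations on $\TT$: the empty set $0$, the set operations $\cap$, $\cup$ and $\setminus$, and the \emph{delay}
\[
D_cx=\{t\in c: \text{$t$ has an immediate predecessor in $c$, and it lies in $x$}\}.
\]
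Each operation has a determinate \emph{defining connector} $F(\bar x,y)$ for its graph.
For $0$ it is $\Mrg(y,y,y)$.
The connector
\[
\Mrg(u,w,x)\wedge\Mrg(v,w,x')\wedge\Mrg(x,v,z)
\]
forces $w=x\cap x'$, $z=x\cup x'$ and $u=x\setminus x'$.
Hiding the unwanted ports defines these three operations without buffers.

\emph{Terms} are built from ports by the five operations.
For a term $t$ we define a connector $\gamma_t(z)$, saying that $z$ is the value of $t$:
\[
\gamma_x(z)=[z=x]\qquad
\gamma_{f(t_1,\dots,t_k)}(z)=\exists z_1\dots z_k.\Bigl(F(z_1,\dots,z_k,z)\wedge\bigwedge_i\gamma_{t_i}(z_i)\Bigr),
\]
where $F$ defines $f$.
We write $[s=t]$ for $\exists z.(\gamma_s(z)\wedge\gamma_t(z))$, and $[s\subseteq t]$ for $[s\cap t=s]$.
Terms are plugged into $\Buf$ through hidden ports in the same way.

The defining connector of $y=D_cx$ is then
\begin{align*}
\exists o\,e.\bigl(\,&\Mrg(o,e,c)\wedge\Buf(o,e)\wedge[y\subseteq c]\wedge\Buf(o\cap x,\,e\cap y)\wedge\Buf(o\setminus x,\,e\setminus y)\\
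&\wedge\Buf(e\cap x,\,o\cap y)\wedge\Buf(o\setminus y,\,e\setminus x)\,\bigr).
\end{align*}
Here $o$ and $e$ are the odd and even instants of $c$.
The two buffers at the end of the first line carry the value of $x$ from each odd instant to the next even one.
The buffers on the second line exclude $y$ at the first instant, and after each odd instant they are empty and full, respectively.
At the next even instant, they become both full if $x$ fires and both empty otherwise.
This forces the right value of $y$ at the following odd instant.

A \emph{system} is a finite conjunction of connectors $[s=t]$.
Systems are determinate.
Their \emph{solutions} are the valuations in $\TT$ that satisfy them.

\subsection{Signals}

Fix a port $c$, the \emph{clock}, and call its instants \emph{ticks}.
A \emph{clocked system} over a set $V$ of ports is a system on $V\cup\{c\}$ that contains $[v\subseteq c]$ for all $v\in V$, and whose delays all have the form $D_ct$.
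We usually leave the conjuncts $[v\subseteq c]$ implicit.

For a finite set $Q$, a \emph{$Q$-signal} of a clocked system is a family $y=(y_q)_{q\in Q}$ of terms that partition $c$ in every solution.
It has one value in $Q$ at each tick.
We write $y^-$ for its value at the previous tick.
The term $D_cy_q$ tests whether $y^-=q$, and $c\setminus D_cc$ tests for the first tick.
So any condition $\phi$ on the current and previous values of finitely many signals is a Boolean combination of terms.
We write $[\phi]$ for a clocked system saying that $\phi$ holds at every tick; the choice of system will not matter.

A \emph{fresh} signal $y$ consists of new ports, subject to the system $\Part(y)$ saying that they partition $c$.
Then $\exists y.\Gamma$ abbreviates hiding these ports in $\Part(y)\wedge\Gamma$.

For an automaton $\cA=(Q,q_0,\to)$ over $\Lambda$, a $\Lambda$-signal $a$ and a $Q$-signal $y$, put
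\[
\Run_\cA(a,y)=[\,y^-\step{a}y\,],
\]
where $y^-$ is read as $q_0$ at the first tick.
When $\Lambda=\pow(X)$, the ports of $X$ give a $\Lambda$-signal $\bar x$, and we put
\[
\langle\cA\rangle=\bigwedge_{x\in X}[x\subseteq c]\wedge\exists y.\Run_\cA(\bar x,y)
\qquad\qquad \conn(\cA)=\exists c.\langle\cA\rangle .
\]

\begin{lemma}\label{lem:conn}
For each port automaton $\cA$, the automaton of $\conn(\cA)$ is bisimilar to $\cA$.
\end{lemma}
\begin{proof}
Before $c$ and $y$ are hidden, the connector is a system.
By Lemma~\ref{lem:determinate}, it is bisimilar to the automaton on $Q$ with idle loops and a transition from $q$ to $q'$ labelled $N\cup\{c,y_{q'}\}$ for each $q\step{N}q'$.
Deleting $c$ and $y$ from this automaton gives $\cA$.\qed
\end{proof}

\subsection{The Axioms}

\begin{definition}
The \emph{base} $\Base$ is the following finite set of equations.
\begin{align*}
\ax{Tot}&& \exists y.F(\bar x,y)&=\top\\
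\ax{Fun}&& F(\bar x,y)\wedge F(\bar x,y')&=F(\bar x,y)\wedge[y=y']\\
\ax{Alg}&& [s=t]&=\top\\
\ax{Ind}&& [x\subseteq D_cx]&=[x=0]\\
\ax{Clk}&& \exists c.[x\subseteq c]&=\top\\
\ax{Int}&& \exists y.([l\subseteq y]\wedge[y\subseteq u])&=[l\subseteq u]\\
\ax{Lat}&& \exists s.[s=(c\cap a)\cup(b\cap D_cs)]&=\top\\
\ax{Mrg}&& \Mrg(x,y,z)&=[x\cap y=0]\wedge[x\cup y=z]\\
\ax{Buf}&& [x\cup y\subseteq c]\wedge\Buf(x,y)&=[x\cup y\subseteq c]\wedge\exists s.\Sigma
\end{align*}
In \ax{Tot} and \ax{Fun}, $F$ ranges over the five defining connectors.
In \ax{Buf},
\[
\Sigma=[y\subseteq D_cs]\wedge[x\cap D_cs=0]\wedge[s=(x\cup D_cs)\setminus y].
\]
In \ax{Alg}, $s=t$ ranges over the usual identities for distributive lattices with least element $0$, together with
\begin{gather*}
(x\setminus y)\cap y=0\qquad (x\setminus y)\cup(x\cap y)=x\qquad D_cx\cap c=D_cx\\
D_c(x\cup y)=D_cx\cup D_cy\qquad D_c(x\setminus y)=D_cx\setminus D_cy .
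\end{gather*}
\end{definition}

Axiom \ax{Ind} is induction along the clock, and \ax{Lat} says that a flip-flop accepts every input.
In \ax{Buf}, the port $s$ records whether the buffer is full after each tick.

\begin{definition}
The \emph{group equation} of a finite group $G$ is
\[
\Grp{G}\qquad \Part(a)\wedge\exists s.[s=s^-\cdot a]=\Part(a),
\]
where $a$ and $s$ are fresh $G$-signals and $s^-$ is read as $1$ at the first tick.
For a class $\cG$ of finite groups, $\Base+\cG$ is $\Base$ together with \Grp{G} for all $G\in\cG$.
\end{definition}

The coarser equivalences need three more equations.
For $k\in\{0,1\}$, let $\cL_k$ be the port automaton over four ports $e_{00},e_{01},e_{10},e_{11}$ with states $0$ and $1$, initial state $k$, and transitions
\[
i\step{\{e_{ij}\}}j\qquad\qquad 1\step{\emptyset}0\qquad\qquad i\step{\emptyset}i .
\]
It stores one bit, which may silently drop to $0$.

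\begin{definition}
The \emph{prophecy equation} and the two \emph{weak equations} are
\begin{align*}
\ax{P}&&\exists z.\bigl([z\subseteq c\cap u]\wedge[D_cz=D_cu\cap(a\cup(b\cap z))]\bigr)&=\top\\
\ax{W}&&\conn(\cL_k)&=\conn(\sat(\cL_k)).
\end{align*}
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
The base and the group equations are sound for bisimilarity, \ax{P} is sound for trace equivalence, and \ax{W} is sound for weak bisimilarity.
\end{lemma}
\begin{proof}
The base and the group equations hold in $\TT$.
For \ax{Ind}, consider the least instant of $x$.
For \ax{Lat}, \ax{Buf} and \Grp{G}, the value of $s$ is uniquely determined tick by tick.
Axioms \ax{Clk} and \ax{Int} contain no buffers, and both sides of every other equation are determinate.
So Lemma~\ref{lem:determinate} applies.

In \ax{P}, omit the last tick from $z$ and solve backwards.
This needs no instants outside $c$, and the body is determinate, so every word is a trace of the left side.
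Soundness of \ax{W} follows from Lemma~\ref{lem:conn}, because saturation is idempotent.\qed
\end{proof}

\section{A Fundamental Theorem for Connectors}\label{sec:fundamental}

In this section $\equiv$ denotes $\equiv_\Base$.
We first show that the base takes care of all reasoning about clocked systems, so that later steps can be checked in $\TT$.
The first lemma, proved in the appendix, turns algebraic arguments into rewriting.

\begin{lemma}\label{lem:horn}
Let $\Gamma$ and $\Delta$ be systems.
\begin{enumerate}
\item If $z$ does not occur in $t$, then $\exists z.([z=t]\wedge\Gamma)\equiv\Gamma\{t/z\}$.
\item Suppose that $\Gamma$ implies $\Delta$ in every algebra satisfying the identities of \ax{Alg} and the implication $x\subseteq D_cx\Rightarrow x=0$. Then $\Gamma\equiv\Gamma\wedge\Delta$.
\end{enumerate}
\end{lemma}

By the first part, we may substitute terms for the free ports of \ax{Clk}, \ax{Int}, \ax{Lat}, \Grp{G} and \ax{P}.

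\begin{lemma}\label{lem:systems}
Clocked systems over $V$ with the same solutions are provably equal.
\end{lemma}
\begin{proof}
Let $\Gamma$ and $\Delta$ be the systems.
By symmetry it suffices to prove $\Gamma\equiv\Gamma\wedge\Delta$.
We use Lemma~\ref{lem:horn}, so consider an algebra as in that lemma and a valuation in it satisfying $\Gamma$.
By naming the arguments of delays with new ports, and adding their definitions to $\Gamma$, we may assume that $D_c$ is applied only to members of $V$.

The elements below $c$ form a Boolean algebra.
For $\alpha\subseteq V$, let $m_\alpha$ be the meet of the $v\in\alpha$ and of the complements of the $v\in V\setminus\alpha$.
Put $d_\alpha=D_cm_\alpha$ and $d_\bot=c\setminus D_cc$.
Since $D_c$ preserves $\cup$ and $\setminus$, it preserves $\cap$ and $0$.
Hence the \emph{cells} $d_\beta\cap m_\alpha$ partition $c$, and each term of $\Gamma$ or $\Delta$ is a union of cells.
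Which cells occur is found by evaluating $v$ in $\alpha$ and $D_cv$ in $\beta$, with $D_cv$ false for $\beta=\bot$.
Thus there is a relation $R_\Gamma$, independent of the algebra, such that $\Gamma$ says that the cells with $(\beta,\alpha)\notin R_\Gamma$ vanish.
Define $R_\Delta$ likewise.
In $\TT$, the solutions of $\Gamma$ spell the $R_\Gamma$-paths from $\bot$.

Let $I$ be the set of vertices on these paths, including $\bot$, and let $x$ be the union of the $m_\alpha$ with $\alpha\notin I$.
If $(\beta,\alpha)\in R_\Gamma$ and $\alpha\notin I$, then $\beta\notin I$.
Therefore $x\subseteq D_cx$, so $x=0$ and $D_cx=0$.
It follows that a non-zero cell has $(\beta,\alpha)\in R_\Gamma$ and $\beta\in I$.
Such a pair is the last step of a solution of $\Gamma$ in $\TT$.
That solution satisfies $\Delta$, so the pair is in $R_\Delta$.
Hence the valuation satisfies $\Delta$.\qed
\end{proof}

\begin{lemma}\label{lem:pointwise}
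Let $\Delta$ be a clocked system over $V\cup W$ in which no port of $W$ occurs under a delay.
Let $\Gamma$ be a clocked system over $V$ whose solutions are the restrictions of those of $\Delta$.
Then $\exists W.\Delta\equiv\Gamma$.
\end{lemma}
\begin{proof}
Let $y\in W$.
Apart from its conjuncts $[v\subseteq c]$, the system $\Delta$ amounts to one equation $t=0$, where $t$ is the union of the symmetric differences of the sides of its equations.
As $y$ is not under a delay, this equation together with $y\subseteq c$ says $t\{0/y\}\subseteq y\subseteq c\setminus t\{c/y\}$.
Rewrite $\Delta$ in this form by Lemmas~\ref{lem:horn} and~\ref{lem:systems}, and eliminate $y$ by \ax{Int}.
The other ports of $W$ are still not under delays, so we can repeat.
By soundness the resulting clocked system has the solutions of $\Gamma$, and Lemma~\ref{lem:systems} applies.\qed
\end{proof}

\begin{theorem}[Fundamental Theorem]\label{thm:fundamental}
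If $\cA$ is the automaton of $A$ over $X$, then $A\equiv\conn(\cA)$.
\end{theorem}
\begin{proof}
By the structural laws, $A\equiv\exists W.A_0$ for a conjunction $A_0$ of primitives.
Use \ax{Clk} to add a hidden clock $c$ containing the union of $X\cup W$.
By Lemma~\ref{lem:horn}, we may add the inclusion in $c$ of any union of these ports.
Now replace each merger of $A_0$ using \ax{Mrg}, and each buffer of $A_0$ using \ax{Buf}.
This gives $A\equiv\exists c\,W\bar s.\Delta$, where $\bar s$ has one port per buffer and $\Delta$ is a clocked system.
It says that at each tick the ports of $X\cup W$ perform a step of $A_0$, leading from the state $\bar s^-$ to the state $\bar s$.

By Lemma~\ref{lem:pointwise}, add a fresh hidden signal $y$ whose value is the state $\bar s$.
By Lemma~\ref{lem:systems}, rewrite the system so that it refers to $y^-$ in place of $\bar s^-$.
No port of $W$ or $\bar s$ is now under a delay.
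Eliminating these ports by Lemma~\ref{lem:pointwise} leaves $\Run_\cA(\bar x,y)$.\qed
\end{proof}

\section{Completeness}\label{sec:complete}

Until Theorem~\ref{thm:main}, let $\cG$ be a class of finite groups such that every finite simple group divides a member of $\cG$.
We write $\equiv$ for provable equality from $\Base+\cG$, and from \ax{P} or \ax{W} where indicated.
We shall show that passing to a bisimilar automaton, determinising and saturating can each be carried out by rewriting.
The group equations enter through the next lemma.

\begin{lemma}\label{lem:forward}
Let $\cD$ be a total deterministic automaton over $\Lambda$, and $a$ a $\Lambda$-signal of a clocked system $\Gamma$.
Then $\Gamma\wedge\exists y.\Run_\cD(a,y)\equiv\Gamma$.
\end{lemma}
\begin{proof}
Take a cascade and a map $\pi$ as in Theorem~\ref{thm:kr}.
Each simple group in the cascade is a quotient of a subgroup $K$ of some $G\in\cG$.
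Its Cayley automaton is simulated by that of $G$, by lifting the inputs to $K$ and projecting the state.
So we may assume that the groups in the cascade belong to $\cG$.

The input of each component is a signal computed from $a$ and the previous states of earlier components.
We introduce the states of the components in order, using \ax{Lat} for a flip-flop and \Grp{G} for a group.
Lemma~\ref{lem:systems} supplies the conjunct $\Part$ needed for the latter.
We obtain $\Gamma\equiv\exists\bar w.(\Gamma\wedge\Delta)$, where $\Delta$ says that $\bar w$ is the run of the cascade.
Then
\begin{align*}
\Gamma\wedge\exists y.\Run_\cD(a,y)
&\equiv\exists\bar w\,y.(\Gamma\wedge\Delta\wedge\Run_\cD(a,y))\\
&\equiv\exists\bar w\,y.(\Gamma\wedge\Delta\wedge[y=\pi(\bar w)])\tag{Lemma~\ref{lem:systems}}\\
&\equiv\exists\bar w.(\Gamma\wedge\Delta)\equiv\Gamma.\tag*{(Lemma~\ref{lem:pointwise})\quad\qed}
\end{align*}
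\end{proof}

\subsection{Bisimulation}

\begin{lemma}\label{lem:bisim}
If $\cA$ and $\cB$ are bisimilar automata over $\pow(X)$, then $\langle\cA\rangle\equiv\langle\cB\rangle$.
Consequently, bisimilar connectors are provably equal.
\end{lemma}
\begin{proof}
Let $Z$ be a bisimulation relating the initial states, and put
\[
\Delta=\Run_\cA(\bar x,y)\wedge\Run_\cB(\bar x,z)\wedge[y\mathrel{Z}z].
\]
By symmetry it suffices to prove $\exists y.\Delta\equiv\Run_\cB(\bar x,z)$.
Let $Q$ be the state set of $\cA$, and let $f$ be a fresh signal whose values are maps $Q\to Q$.
Let $\Phi$ say that, at each tick, every $q$ with $q\mathrel{Z}z^-$ satisfies $q\step{\bar x}f(q)$ and $f(q)\mathrel{Z}z$.
Then
\[
\Delta\equiv\exists f.(\Delta\wedge\Phi\wedge[y=f(y^-)])\equiv\exists f.(\Run_\cB(\bar x,z)\wedge\Phi\wedge[y=f(y^-)]).
\]
The first step is Lemma~\ref{lem:pointwise}: at each tick we can send $y^-$ to $y$, and choose the other values of $f$ by the bisimulation property.
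The second is Lemma~\ref{lem:systems}: by induction along the ticks, the last system implies $y\mathrel{Z}z$ and $\Run_\cA(\bar x,y)$.

Now hide $y$.
The conjunct $[y=f(y^-)]$ is the run of a total deterministic automaton with input $f$, so Lemma~\ref{lem:forward} removes it.
A value of $f$ satisfying $\Phi$ exists at every tick of a run of $\cB$, so Lemma~\ref{lem:pointwise} removes $f$ and $\Phi$.
The claim about connectors follows from Theorem~\ref{thm:fundamental}.\qed
\end{proof}

\subsection{Determinisation}

A run of $\cA$ is recovered from a run of $\det(\cA)$ by going backwards.
The next lemma reduces every such backward choice to the one-bit case \ax{P}.

Let $S$ be a signal whose values are non-empty subsets of a finite set $Q$, and $f$ a signal whose values are maps $Q\to Q$.
Let $\Back(S,f,y)$ say that $y\in S$ at every tick, and that $y^-=f(y)$ at every tick but the first.

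\begin{lemma}\label{lem:backward}
Assume \ax{P}.
Let $S$ and $f$ be such signals of a clocked system $\Gamma$.
Suppose that in every solution of $\Gamma$ we have $f(S)\subseteq S^-$ at every tick but the first.
Then $\Gamma\wedge\exists y.\Back(S,f,y)\equiv\Gamma$.
\end{lemma}
\begin{proof}
We use induction on a number $n$ such that $|S|\le n$ throughout all solutions of $\Gamma$.
If $n=1$, then in the presence of $\Gamma$ the system $\Back$ is equivalent to $[y\in S]$, and Lemmas~\ref{lem:systems} and~\ref{lem:pointwise} apply.

Let $n\ge2$, and order $Q$ linearly.
We compute a subset $T$ of $S$ from left to right.
At each tick but the first, put $U=S\cap f^{-1}(T^-)$.
Call the tick \emph{inheriting} if it is not the first and $\emptyset\ne U\ne S$.
At an inheriting tick let $T=U$.
At any other tick let $T=\{\min S\}$ if $|S|\ge2$, and $T=\emptyset$ if $|S|=1$.
Thus $T\ne S$ always, and $T=\emptyset$ only if $|S|=1$.
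Let $\Delta$ be the system defining $T$.
By Lemma~\ref{lem:forward}, $\Gamma\equiv\exists T.(\Gamma\wedge\Delta)$.

Let $\Psi$ be the following condition on a new port $z\subseteq c$, read as a bit.
We require $z=0$ when $T=\emptyset$.
At every tick but the first, we require
\[
z^-=\begin{cases}1&\text{if }U=S,\\0&\text{if }U=\emptyset,\\z&\text{if the tick is inheriting.}\end{cases}
\]
Let $u$ test for $T\ne\emptyset$, let $a$ test for a non-initial tick with $U=S$, and let $b$ test for an inheriting tick.
Both $a$ and $b$ imply $T^-\ne\emptyset$.
So, in the presence of $\Gamma\wedge\Delta$, the condition $\Psi$ is equivalent to the body of \ax{P}.
Hence $\exists z.(\Gamma\wedge\Delta\wedge\Psi)\equiv\Gamma\wedge\Delta$.

Let $S'$ be $T$ when $z=1$, and $S\setminus T$ when $z=0$.
In solutions of $\Gamma\wedge\Delta\wedge\Psi$, we have $1\le|S'|\le n-1$.
We also have $f(S')\subseteq (S')^-$ after the first tick.
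Indeed, $f$ maps $U$ into $T^-$ and $S\setminus U$ into $S^-\setminus T^-$, which settles each of the three cases of $\Psi$.
So the induction hypothesis applies to $\Gamma\wedge\Delta\wedge\Psi$ and $S'$.

Finally, in the presence of $\Gamma\wedge\Delta$, the systems
\[
\Back(S,f,y)\wedge[z=1\Leftrightarrow y\in T]\qquad\text{and}\qquad\Psi\wedge\Back(S',f,y)
\]
have the same solutions.
From left to right, $z^-=1$ means $f(y)\in T^-$, that is, $y\in U$; this gives $\Psi$, and clearly $y\in S'$.
From right to left, $y\in S'$ gives $y\in S$ and the stated value of $z$.
We introduce $T$, then introduce $z$ by Lemma~\ref{lem:pointwise}, and apply Lemma~\ref{lem:systems}:
\begin{align*}
\Gamma\wedge\exists y.\Back(S,f,y)
&\equiv\exists T\,z\,y.(\Gamma\wedge\Delta\wedge\Psi\wedge\Back(S',f,y))\\
&\equiv\exists T\,z.(\Gamma\wedge\Delta\wedge\Psi)\tag{Induction hypothesis}\\
&\equiv\exists T.(\Gamma\wedge\Delta)\equiv\Gamma.\tag*{\qed}
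\end{align*}
\end{proof}

\begin{lemma}\label{lem:det}
Assume \ax{P}. Then $\langle\cA\rangle\equiv\langle\det(\cA)\rangle$ for every automaton $\cA$ over $\pow(X)$.
\end{lemma}
\begin{proof}
Put $\Gamma=\Run_{\det(\cA)}(\bar x,S)$ and $\Delta=\Gamma\wedge\Run_\cA(\bar x,y)$.
We prove that $\exists S.\Delta\equiv\Run_\cA(\bar x,y)$ and $\exists y.\Delta\equiv\Gamma$.

For the first equation, apply Lemma~\ref{lem:forward} to the total subset automaton, which also has transitions into $\emptyset$.
In the presence of $\Run_\cA(\bar x,y)$, its state contains $y$.
Its run is therefore a run of $\det(\cA)$, and Lemma~\ref{lem:systems} applies.

For the second, let $f$ be a fresh signal of maps $Q\to Q$.
Let $\Phi$ say that every $q\in S$ satisfies $f(q)\in S^-$ and $f(q)\step{\bar x}q$, where $S^-=\{q_0\}$ at the first tick.
Then
\[
\Delta\equiv\exists f.(\Delta\wedge\Phi\wedge[y^-=f(y)])\equiv\exists f.(\Gamma\wedge\Phi\wedge\Back(S,f,y)).
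\]
The first step is Lemma~\ref{lem:pointwise}: we can send $y$ to $y^-$, and every other member of $S$ has a predecessor in $S^-$.
The second is Lemma~\ref{lem:systems}: $\Delta$ implies $y\in S$, while $\Phi$ and $\Back$ together make $y$ a run from $q_0$.
Now hide $y$, remove it by Lemma~\ref{lem:backward}, and remove $f$ by Lemma~\ref{lem:pointwise}.\qed
\end{proof}

\subsection{Saturation}

\begin{lemma}\label{lem:sat}
Assume \ax{W}. Then $\conn(\cA)\equiv\conn(\sat(\cA))$ for every port automaton $\cA$.
\end{lemma}
\begin{proof}
Consider a transition $p\step{\emptyset}r$ of $\cA$ with $p\ne r$.
Form $\cA'$ from $\cA$ by adding all transitions obtained from existing ones by changing the source from $r$ to $p$, or the target from $p$ to $r$, or both.
We show $\conn(\cA)\equiv\conn(\cA')$.
This suffices: the operation preserves $\sat(\cA)$, and when no choice of $p$ and $r$ adds a transition, the automaton is saturated.

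Put $\kappa(p)=1$ and $\kappa(q)=0$ for $q\ne p$.
Write $\hat q$ for the image of $q$ when $p$ and $r$ are identified.
Let $\cO$ be the port automaton on the states $\hat q$, with initial state $\hat q_0$, idle loops, and a transition
\[
\hat q\step{N\cup\{e_{\kappa(q)\kappa(q')}\}}\hat q'\qquad\text{for each }q\step{N}q'\text{ in }\cA .
\]
Here the four ports $\bar e$ are new.
Let $k=\kappa(q_0)$.

In the product of $\cO$ with $\cL_k$ or $\sat(\cL_k)$, all reachable states have the form $(\hat q,\kappa(q))$, and this pair determines $q$.
With $\cL_k$, a step that fires some $e_{ij}$ is exactly a transition of $\cA$.
The remaining steps are idle or lead from $p$ to $r$.
So deleting $\bar e$ gives $\cA$.
In $\sat(\cL_k)$, the port $e_{ij}$ can fire from any state $i'\ge i$ to any state $j'\le j$.
So there, deleting $\bar e$ gives $\cA'$.
By Lemmas~\ref{lem:congruence}, \ref{lem:conn} and~\ref{lem:bisim}, and by \ax{W},
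\begin{align*}
\conn(\cA)&\equiv\exists\bar e.(\conn(\cO)\wedge\conn(\cL_k))\\
&\equiv\exists\bar e.(\conn(\cO)\wedge\conn(\sat(\cL_k)))\equiv\conn(\cA').\tag*{\qed}
\end{align*}
\end{proof}

We can now state the main result, for an arbitrary class of groups.

\begin{theorem}[Soundness and Completeness]\label{thm:main}
Let $\cG$ be a class of finite groups.
Each of the following sets of equations is sound for the equivalence next to it.
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\Base+\cG$ & bisimilarity\\
$\Base+\cG+\ax{W}$ & weak bisimilarity\\
$\Base+\cG+\ax{P}$ & trace equivalence\\
$\Base+\cG+\ax{P}+\ax{W}$ & language equivalence
\end{tabular}
\end{center}
In each case, the set is complete if and only if every finite simple group divides a member of $\cG$.
\end{theorem}
\begin{proof}
Soundness follows from Lemmas~\ref{lem:congruence} and~\ref{lem:sound}.

Suppose that every finite simple group divides a member of $\cG$.
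Let $A$ and $B$ be equivalent, with automata $\cA$ and $\cB$.
By Theorem~\ref{thm:fundamental}, it suffices to prove $\conn(\cA)\equiv\conn(\cB)$.
For bisimilarity this is Lemma~\ref{lem:bisim}.
For trace equivalence, $\det(\cA)$ and $\det(\cB)$ are bisimilar, so Lemmas~\ref{lem:det} and~\ref{lem:bisim} apply.
Lemma~\ref{lem:sat} reduces weak bisimilarity to the first case, and language equivalence to the second.

Conversely, suppose that some finite simple group divides no member of $\cG$.
It embeds in all sufficiently large alternating groups, so these divide no member of $\cG$ either.
By Lemma~\ref{lem:transfer}, we can choose one of them, $H$, so large that it is simple and $\MM_H$ satisfies the finitely many equations of $\Base$, \ax{P} and \ax{W}.

By \ax{Tot}, each of the five operations takes arguments in $\MM_H$ to a value that satisfies its defining connector in $\MM_H$.
This value is necessarily computed word by word.
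Hence a system holds in $\MM_H$ exactly when it holds in $\TT$ at every word.
For $G\in\cG$, the Cayley automaton of $G$ is $H$-free.
By Lemma~\ref{lem:closure}, the running products of any $G$-signal in $\MM_H$ lie in $\MM_H$.
So \Grp{G} holds in $\MM_H$.

Now take $a_h(h_1\cdots h_r)=\{i+\frac12:h_i=h\}$ for $h\in H$, and let $c$ be their union.
These elements satisfy $\Part(a)$.
If \Grp{H} held in $\MM_H$, its port $s_1$ would fire in the last block exactly when $h_1\cdots h_r$ evaluates to $1$ in $H$.
This contradicts Lemma~\ref{lem:nocount}.
So \Grp{H} is sound for all four equivalences, but follows from none of the four sets.\qed
\end{proof}

For example, any infinite family of alternating groups suffices, whereas the class of all solvable groups does not.
One can also trade the group equations for a single scheme with a syntactic side condition, in the manner of Salomaa.

\begin{corollary}\label{cor:guarded}
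The four axiomatisations are sound and complete if the group equations are replaced by the scheme
\[
\exists s_1\dots s_n.\bigwedge_i[s_i=c\cap t_i]=\top ,
\]
where all delays in the terms $t_i$ have clock $c$, and the $s_j$ occur in them only under delays.
\end{corollary}
\begin{proof}
Such a system has exactly one solution $\bar s$, computed tick by tick, so the scheme is sound by Lemma~\ref{lem:determinate}.
The running product in a group is defined by a system of this form.
Each group equation therefore follows from the scheme and Lemma~\ref{lem:systems}.\qed
\end{proof}

\begin{remark}
In~\cite{wbkrs}, the star provides solutions of guarded equations, and a rule is needed to make them unique.
For connectors the roles are reversed.
Uniqueness follows from the finite base, by Lemma~\ref{lem:systems}.
It is the existence of solutions that needs infinitely many axioms.
\end{remark}

\begin{remark}\label{rem:data}
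A port carrying values from a finite set can be split into disjoint ports, one for each value.
This turns a constraint automaton~\cite{bsar} into a port automaton, and so into a connector by Lemma~\ref{lem:conn}.
Theorem~\ref{thm:main} thus applies to Reo over a finite data domain after this translation.
Similarly, a regular synchronous language is encoded faithfully by appending an end marker and closing under prefixes.
Hence equivalences of SKA terms translate into equations between connectors, which our axioms prove.
\end{remark}

\section{Related Work}\label{sec:related}

Our semantics is the data-free version of constraint automata~\cite{bsar}.
Koehler and Clarke~\cite{kc} studied these port automata and their decomposition into primitives, and Lemma~\ref{lem:conn} is a result of the same kind.
The stateless connectors of~\cite{blm} were extended with buffers by Bruni, Melgratti, Montanari and Soboci\'nski~\cite{bmms}, who relate them to Petri nets and prove congruence results.
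Silva~\cite{silva} gave complete axiomatisations for a language of generalised regular expressions denoting Reo automata.
Those axioms transform descriptions of automata, while ours transform the networks themselves.

The closest completeness results concern other kinds of network.
Carette, de Visme, Ducros, Lutfalla and Moutot~\cite{carette} axiomatise finite transducers as string diagrams.
They take all finite relations as generators, and use a simulation principle whose premises involve arbitrary relations.
Their proof, like ours, passes through determinisation.
Ghica, Kaye and Sprunger~\cite{gks} axiomatise deterministic sequential circuits with a family of equations for re-encoding states.
Zhou~\cite{zhou} shows the completeness of retiming and resynthesis together with \emph{sweep}, the removal of unobservable registers; the scheme of Corollary~\ref{cor:guarded} is a form of sweep.
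We derive the required simulations from fixed equations over a fixed finite set of primitives, and identify exactly which group equations this takes.
Equations for rational string-to-string functions are studied in~\cite{blm26}.

Redko~\cite{redko} and Conway~\cite{conway} showed that regular expressions have no finite equational basis.
Conway introduced identities indexed by finite groups, Krob~\cite{krob} proved them complete, and \'Esik~\cite{esik} extended this to iteration theories.
We owe to this line of work the form of Theorem~\ref{thm:main}, the use of Krohn--Rhodes theory, and the use of cycles of prime length as an obstruction.
Piedeleu and Zanasi~\cite{pz} showed that for finite automata the obstruction disappears in a suitable diagrammatic syntax.
Theorem~\ref{thm:incomplete} shows that for synchronous connectors it remains, whatever finite-state primitives are chosen.

Several tools are borrowed.
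The reading of networks as conjunctive formulas, and the treatment of total single-valued connectors as functions, come from~\cite{cw,bss}.
Lemmas~\ref{lem:forward} and~\ref{lem:backward} are equational forms of history and prophecy variables~\cite{al}, or of forward and backward simulations~\cite{lv}.
The equations \ax{W} play the role of Milner's $\tau$-laws~\cite{milner}.
Lemma~\ref{lem:closure} is the standard block product argument~\cite{straubing}.

\section{Conclusions and Further Work}\label{sec:conclusion}

Connectors with buffers have complete equational axiomatisations for four standard equivalences, and no finite one.
The four axiomatisations differ in only three equations.
Their common infinite part concerns the removal of hidden deterministic circuits, and it must involve every finite simple group.

Our results concern finite behaviours of finite-state connectors.
They do not cover fairness, unbounded buffers or the context-dependent semantics of Reo, and it would be interesting to know whether groups are still the only obstruction in the first and last of these settings.
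Theorem~\ref{thm:incomplete} also leaves open whether finitely many equations with variables ranging over connectors could be complete.
Finally, our derivations pass through explicit state spaces and cascade decompositions, and may be very long.
Bounds on the length of shortest derivations would show how far the axioms can serve as a practical rewriting system.

\appendix
\section{Appendix}

\begin{proof}[of Lemma~\ref{lem:closure}]
Let $\varphi\colon H^*\to M$ be a common morphism for $\bar\xi$.
Let $K$ be the transition monoid of $\cD$, or its opposite if $\cD$ reads from right to left; both are $H$-free.
The part of the string of $\bar\xi(w)$ in one block depends only on the triple $(m,h,m')\in M\times H\times M$ belonging to that block.
Let $\theta(m,h,m')\in K$ be its action on $\cD$.
For $u=h_1\cdots h_r$, define $F_u\colon M\times M\to K$ by
\[
F_u(m,m')=\prod_{i=1}^r\theta\bigl(m\,\varphi(h_1\cdots h_{i-1}),\,h_i,\,\varphi(h_{i+1}\cdots h_r)\,m'\bigr).
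\]
Then $\psi(u)=(\varphi(u),F_u)$ is a morphism into the monoid $M'$ on $M\times K^{M\times M}$ with product
\[
(n,F)(n',F')=\bigl(nn',\ (m,m')\mapsto F(m,n'm')\,F'(mn,m')\bigr).
\]
In a word $uhv$, the state in which $\cD$ enters the block of $h$ is determined by $F_u(1,\varphi(hv))$ if it reads from the left, and by $F_v(\varphi(uh),1)$ if it reads from the right.
The selected offsets are therefore a function of $(\psi(u),h,\psi(v))$.

It remains to show that $M'$ is $H$-free.
Let $G$ be a subgroup of $M'$, with identity $(e,I)$.
The first projection maps $G$ onto a subgroup of $M$, and its kernel consists of the elements $(e,F)$ of $G$.
Send such an element to the map $(m,m')\mapsto F(me,em')$.
Since $e$ is idempotent, this is a semigroup morphism from the kernel into the direct power $K^{M\times M}$.
It is injective, because $(e,F)=(e,I)(e,F)(e,I)$ gives
\[
F(m,m')=I(m,em')\,F(me,em')\,I(me,m').
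\]
So $H$ divides neither the kernel nor the image of the projection, and hence does not divide $G$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:horn}]
By induction on $t$, using \ax{Tot} and \ax{Fun}, we have
\begin{equation}\label{eq:maps}
\exists z.\gamma_t(z)\equiv\top\qquad\qquad\gamma_t(z)\wedge\gamma_t(z')\equiv\gamma_t(z)\wedge[z=z'].
\end{equation}
For a port, these are consequences of the structural laws.
For a compound term, the first equation follows by removing the output and then the arguments.
The second follows by identifying the two copies of each argument and then applying \ax{Fun}.
Note also that $[z=t]\equiv\gamma_t(z)$.

For the first part, observe that $\Gamma\{t/z\}$ has a copy $\gamma_t(z_i)$ wherever $\Gamma$ has a channel $[z_i=z]$.
Conjoin $\exists z.\gamma_t(z)$ to $\Gamma\{t/z\}$, and use~\eqref{eq:maps} to turn each copy into that channel.
The result is $\exists z.(\gamma_t(z)\wedge\Gamma)$.

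For the second part, \eqref{eq:maps} gives $[t=t]\equiv\top$ and $[s=t]\wedge[s=t]\equiv[s=t]$.
Together with the first part it also gives, for every system $\Delta$,
\[
[s=t]\wedge\Delta\{s/z\}\equiv\exists z.(\gamma_s(z)\wedge\gamma_t(z)\wedge\Delta)\equiv[s=t]\wedge\Delta\{t/z\},
\]
where $z$ occurs in neither $s$ nor $t$.

Let $\Theta$ be the set of pairs $(s,t)$ of terms with $\Gamma\equiv\Gamma\wedge[s=t]$.
By the equations just derived, $\Theta$ contains the conjuncts of $\Gamma$, is reflexive, and is closed under replacement of equals.
It is thus a congruence on the term algebra.
By the first part, we can substitute terms into \ax{Alg} and \ax{Ind}.
Hence the quotient by $\Theta$ satisfies the identities of \ax{Alg} and the implication $x\subseteq D_cx\Rightarrow x=0$.
In this quotient, the valuation sending each port to its class satisfies $\Gamma$, and therefore $\Delta$.
So every conjunct of $\Delta$ is in $\Theta$, and $\Gamma\equiv\Gamma\wedge\Delta$.\qed
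\end{proof}

\end{document}
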